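\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dd}{\,{\rm d}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Unimodality for random polytopes]{The unimodality conjecture for random polytopes:\\ log-concavity of expected $f$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $f$-vector of a convex polytope need not be unimodal. We prove that the expected $f$-vector of a random projection of a regular simplex, a regular crosspolytope or a cube is log-concave, and hence unimodal, in all dimensions. For simplices and crosspolytopes even the expected $g$-vector is log-concave. This covers the Gaussian polytope and its symmetric version for every sample size. We also show that the $f$-vector of a uniform random polytope in a smooth convex body is log-concave with probability tending to one, and that the typical Poisson--Voronoi cell has a log-concave expected $f$-vector.
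\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,\ldots,X_n$ be independent standard Gaussian vectors in $\R^d$, where $n\geq d+1$, and consider the \emph{Gaussian polytope}
$$
\cP_{n,d}:=\conv(X_1,\ldots,X_n).
$$
For a $d$-dimensional polytope $P$, let $f_k(P)$ count its $k$-dimensional faces. The sequence $f_0(P),\ldots,f_{d-1}(P)$ is the \emph{$f$-vector} of $P$. A sequence of positive numbers $a_k$ is \emph{log-concave} if $a_k^2\geq a_{k-1}a_{k+1}$ at every inner index. Such a sequence is \emph{unimodal}, meaning that it first increases and then decreases, in the weak sense.

The unimodality conjecture, usually attributed to Motzkin, asserts that all $f$-vectors are unimodal. It is false: there are simplicial counterexamples in dimension $20$; see~\cite{BL81,Bj81} and~\cite[Section~8.6]{Ziegler}. Since every simplicial $d$-polytope with at most $n$ vertices occurs as the combinatorial type of $\cP_{n,d}$ with positive probability, the conjecture fails for some realizations of the Gaussian polytope. The problem we settle here is whether it holds on average, in the stronger form
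\begin{equation}\label{eq:problem}
\big(\E f_k(\cP_{n,d})\big)^2\geq \E f_{k-1}(\cP_{n,d})\;\E f_{k+1}(\cP_{n,d}),\qquad 1\leq k\leq d-2.
\end{equation}

Bj\"orner~\cite{Bj94} showed that the $f$-vector of any simplicial polytope increases on the first half of its range and decreases on the last quarter. Major~\cite{Major} proved log-concavity for cyclic polytopes. For random polytopes, the closest work known to us concerns $n=d+2$ points, where the combinatorial type is determined by the Radon partition. Chan, Kalai, Narayanan, Ter-Saakov and White~\cite{CKNTW} established strong unimodality properties of its distribution in the Gaussian case. The numbers $\E f_k(\cP_{n,d})$ are known exactly as sums of products of angles~\cite{AS92,BV94}, and asymptotically in several regimes~\cite{AS92,DT09,VS92}. Recently, Fu and Wang~\cite{FW26} proved that the conic intrinsic volumes of a convex cone are log-concave. This controls the summands of $\E f_k(\cP_{n,d})$ for one fixed $k$, but does not compare different values of $k$. We know of no earlier proof of~\eqref{eq:problem}, or of unimodality, for general $n$ and $d$.

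We start from the idea by which Kabluchko and Th\"ale~\cite{KT18} proved that $\E f_k(\cP_{n,d})$ increases with $n$. The Gaussian polytope has the same expected face numbers as a random projection of a regular simplex. For a regular polytope, the formula of Affentranger and Schneider separates into internal angles, which do not depend on $n$, and sums of external angles, which are normalized intrinsic volumes. Properties of the intrinsic volumes can therefore be transferred to the face numbers. In~\cite{KT18} the property is monotonicity. Here we encode all intrinsic volumes in one function $w$ and transfer the log-concavity of a derivative of $w$. The transfer is possible because the internal angles turn out to be values of a totally nonnegative kernel.

Throughout, $P_n$ is a regular simplex, a regular crosspolytope or a cube of dimension $n$. We write $\Pi_dP_n$ for its orthogonal projection onto a uniform random $d$-dimensional linear subspace.

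\begin{theorem}\label{theo:f}
Let $2\leq d\leq n$. For each of the three series, the sequence $\E f_0(\Pi_dP_n),\ldots,\E f_{d-1}(\Pi_dP_n)$ is log-concave, and in particular unimodal.
\end{theorem}

The case of the cube is elementary. In the other two cases $\Pi_dP_n$ is almost surely simplicial, and we prove a stronger statement about its $h$- and $g$-vectors, whose definitions are given in Section~\ref{subsec:hg}.

\begin{theorem}\label{theo:g}
Let $2\leq d<n$ and let $P_n$ be a regular simplex or a regular crosspolytope. Then the sequences
$$
\big(\E g_j(\Pi_dP_n)\big)_{0\leq j\leq d/2}\qquad\text{and}\qquad \big(\E h_j(\Pi_dP_n)\big)_{0\leq j\leq d}
$$
are positive and log-concave.
\end{theorem}

Section~\ref{sec:prelim} collects what we need on face vectors, angles and total positivity. Both theorems are proved in Section~\ref{sec:proj}. In Section~\ref{sec:ext} we deduce~\eqref{eq:problem} and treat smooth convex bodies and the Poisson--Voronoi cell.

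\section{Preliminaries}\label{sec:prelim}

\subsection{Face vectors}\label{subsec:hg}
For a simplicial $d$-polytope put $f_{-1}=1$ and define
$$
h(t)=\sum_{j=0}^dh_jt^j:=\sum_{k=0}^df_{k-1}t^k(1-t)^{d-k},\qquad g(t)=\sum_{j=0}^{d+1}g_jt^j:=(1-t)h(t).
$$
The Dehn--Sommerville relations state that $h_j=h_{d-j}$; see~\cite[Chapter~8]{Ziegler}. All these relations are linear, so they also hold for expectations, and so does the following lemma.

\begin{lemma}\label{lem:ghf}
If $g_0,\ldots,g_{\lfloor d/2\rfloor}$ is positive and log-concave, then so are $h_0,\ldots,h_d$ and $f_{-1},\ldots,f_{d-1}$.
\end{lemma}

\begin{proof}
We have $h_j=g_0+\ldots+g_j$. For $1\leq j<\lfloor d/2\rfloor$,
\begin{equation}\label{eq:partial}
h_j^2-h_{j-1}h_{j+1}=g_jg_0+\sum_{i=1}^j(g_jg_i-g_{j+1}g_{i-1})\geq0.
\end{equation}
At $j=\lfloor d/2\rfloor$ the inequality holds because $h_j$ is the largest entry, and the other indices follow by symmetry. Finally, $\sum_kf_{k-1}x^{d-k}=\sum_jh_j(x+1)^{d-j}$. If a polynomial $p(x)$ has positive log-concave coefficients, then so does $p(x+1)$; see~\cite{Hoggar,Brenti}.
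\end{proof}

\subsection{Angles of regular polytopes}\label{subsec:angles}
Let $\beta(F,G)$ be the internal angle of a polytope $G$ at its face $F$, and $\gamma(G,P)$ the external angle of $P$ at its face $G$. Angles are normalized so that a linear space has angle $1$. Affentranger and Schneider~\cite{AS92} proved that for $0\leq k<d\leq\dim P$,
\begin{equation}\label{eq:AS}
\E f_k(\Pi_dP)=2\sum_{s\geq0}\ \sum_{\dim G=d-1-2s}\ \sum_{\dim F=k}\beta(F,G)\gamma(G,P),
\end{equation}
where $G$ runs over faces of $P$, and $F$ over faces of $G$.

Let $P_n$ be $\conv(e_1,\ldots,e_{n+1})$ or $\conv(\pm e_1,\ldots,\pm e_n)$. All its proper faces are regular simplices. Denote by $I_m$ the sum of the external angles of $P_n$ at its faces with $m$ vertices. As observed in~\cite{KT18}, $I_m$ is the intrinsic volume $V_{m-1}(P_n)$ divided by the volume of such a face. Denote by $J_{m,k}$ the sum of the internal angles of a regular simplex with $m$ vertices at its faces with $k$ vertices. Then~\eqref{eq:AS} becomes
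\begin{equation}\label{eq:ASreg}
\E f_{k-1}(\Pi_dP_n)=2\sum_{\substack{k\leq m\leq d\\ m\equiv d\ (\mathrm{mod}\ 2)}}I_mJ_{m,k},\qquad 1\leq k\leq d.
\end{equation}

We rewrite the classical expressions for these angles (see~\cite{AS92,BH93,KZ20}) in a convenient form. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and put
$$
w(p):=\begin{cases}p^{n+1}&\text{for the simplex},\\ \max(2p-1,0)^n&\text{for the crosspolytope},\end{cases}\qquad 0\leq p\leq1.
$$
The normal cone at $\conv(e_1,\ldots,e_m)$ is given by $x_1=\ldots=x_m\geq x_i$ for all $i>m$ in the first case, and by $x_1=\ldots=x_m\geq|x_i|$ in the second. Under the standard Gaussian measure on its linear hull, the common value of the first $m$ coordinates has variance $1/m$. There are $\binom{n+1}{m}$, respectively $2^m\binom nm$, faces with $m$ vertices. Thus, in both cases,
\begin{equation}\label{eq:I}
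I_m=\frac1{m!}\sqrt{\frac m{2\pi}}\int_\R w^{(m)}(\Phi(y))\,e^{-my^2/2}\dd y,\qquad 1\leq m\leq n.
\end{equation}
In particular, $I_1=1$.

Let $\varphi_+$ and $\varphi_-$ be the restrictions of $\varphi$ to $(0,\infty)$ and $(-\infty,0)$, extended by zero. Define
$$
u_m(x,t)=\sum_{j=0}^mu_{m,j}(x)t^j:=(\varphi_-+t\varphi_+)^{*m}(x).
$$
So $u_{m,j}$ is the density of a sum of $m$ independent standard normal variables on the event that exactly $j$ of them are positive. It is continuous for $m\geq2$, it is positive everywhere for $1\leq j\leq m-1$, and
\begin{equation}\label{eq:reflect}
u_{m,j}(-x)=u_{m,m-j}(x).
\end{equation}

The tangent cone of $\conv(e_1,\ldots,e_m)$ at $\conv(e_1,\ldots,e_k)$ consists of the vectors with coordinate sum zero and $x_i\geq0$ for $i>k$. By the symmetry of $\varphi$, its angle is $(\varphi^{*k}*\varphi_-^{*(m-k)})(0)/\varphi^{*m}(0)$. Since $\varphi_-+t\varphi_+=t\varphi+(1-t)\varphi_-$ away from the origin and $\varphi_-^{*m}(0)=0$, we get
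\begin{equation}\label{eq:R}
R_m(t):=\sum_{k=1}^mJ_{m,k}t^k(1-t)^{m-k}=\sqrt{2\pi m}\,u_m(0,t),\qquad m\geq2.
\end{equation}
By~\eqref{eq:reflect}, $t^mR_m(1/t)=R_m(t)$.

\subsection{Total positivity}
A triple $(k_1,k_2,k_3)$ of Borel functions on an interval is \emph{totally nonnegative} if all minors of the matrix $(k_i(x_l))_{l,i=1}^3$ are nonnegative whenever $x_1<x_2<x_3$. The standard example is $k_i(x)=e^{a_ix}$ with $a_1<a_2<a_3$. A signed measure $\sigma$ has \emph{type $(-,+,-)$} if it is nonnegative on some interval $B$ and nonpositive outside $B$. The interval may be empty, a point, or unbounded. We need the following case of the variation diminishing property~\cite[Chapter~5]{Karlin}.

\begin{lemma}\label{lem:vd}
Let $(k_1,k_2,k_3)$ be totally nonnegative and $|\sigma|$-integrable, where $\sigma$ has type $(-,+,-)$. Then the numbers $b_i=\int k_i\dd\sigma$ cannot satisfy $b_1>0$, $b_2<0$ and $b_3>0$ simultaneously.
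\end{lemma}

\begin{proof}
Suppose they do. Then $B\neq\varnothing$. Integrate $(k_1,k_2,k_3)$ against $|\sigma|$ to the left of $B$, over $B$, and to the right of $B$. This gives row vectors $L,M,R$ with $b=M-L-R$. By multilinearity, the matrix with rows $L,M,R$ has nonnegative minors. With $\Delta_{ik}=L_iR_k-L_kR_i\geq0$ for $i<k$,
$$
0\leq\det(L,M,R)=\det(L,b,R)=-b_1\Delta_{23}+b_2\Delta_{13}-b_3\Delta_{12}.
$$
Hence all $\Delta_{ik}$ vanish. If $R\neq0$, then $L$ is a multiple of $R$, and $b_2R_3-b_3R_2=M_2R_3-M_3R_2\geq0$ forces $R_2=L_2=0$. If $R=0$, then $L_1b_2-L_2b_1=L_1M_2-L_2M_1\geq0$ forces $L_2=0$. In both cases $b_2=M_2\geq0$, a contradiction.
\end{proof}

\section{Projections of regular polytopes}\label{sec:proj}

Until the proof of Theorem~\ref{theo:f}, $P_n$ is a simplex or a crosspolytope and $2\leq d<n$. We put $N:=d+1$ and abbreviate $\bar g_j:=\E g_j(\Pi_dP_n)$.

Both steps of the argument rest on one differential identity. The function $\psi=\varphi_-+t\varphi_+$ has the distributional derivative $-x\psi+(t-1)\varphi(0)\delta_0$, and $x\,\psi^{*m}=m\,\psi^{*(m-1)}*(x\psi)$. Therefore, for $m\geq2$, the function $u_m$ is locally absolutely continuous in $x$ and
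\begin{equation}\label{eq:ode}
u_m'+\frac xm\,u_m=(t-1)\varphi(0)\,u_{m-1}\qquad(x\neq0).
\end{equation}

\subsection{An integral formula for the expected $g$-vector}
For a finite signed measure $\nu$ on $(0,1)$ define
$$
\cL_m\nu(x):=\int_{(0,1)}e^{xy-my^2/2}\,\nu({\rm d}p),\qquad y=\Phi^{-1}(p).
$$
Since $\int e^{xy}\varphi_\pm(x)\dd x=e^{y^2/2}\Phi(\pm y)$, Fubini's theorem yields
\begin{equation}\label{eq:bernstein}
\int_\R\cL_m\nu(x)\,u_{m,j}(x)\dd x=\binom mj\int_{(0,1)}p^j(1-p)^{m-j}\,\nu({\rm d}p).
\end{equation}
For $1\leq m\leq N$, the function $w^{(m)}$ is nondecreasing and bounded, and it vanishes at $0$. Let $\mu_m$ be the Stieltjes measure of $w^{(m)}/m!$, and put $\omega_m:=\cL_m\mu_m>0$.

\begin{proposition}\label{prop:g}
For $0\leq j\leq N$,
$$
\bar g_j=\int_{-\infty}^0\omega_N(x)\big(u_{N,j}(x)-u_{N,N-j}(x)\big)\dd x.
$$
\end{proposition}

\begin{proof}
Insert~\eqref{eq:ASreg} into the definition of $g(t)$. The empty face contributes $(1-t)^{d+1}$. For odd $d$, the term $m=1$ contributes $2t(1-t)^d$. Hence
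\begin{equation}\label{eq:gAS}
\sum_{j=0}^N\bar g_jt^j=(1-t)^d\big(1-(-1)^dt\big)+2\sum_{\substack{2\leq m\leq d\\ m\equiv d\ (\mathrm{mod}\ 2)}}I_m(1-t)^{N-m}R_m(t).
\end{equation}
Put $A_m(t):=\int_{-\infty}^0\omega_m(x)u_m(x,t)\dd x$. These integrals converge by~\eqref{eq:bernstein}, which also gives $A_1=\int(1-p)\dd w'(p)=w(1)=1$. For $2\leq m\leq N$ let
$$
\eta_m(x):=\frac1{(m-1)!}\int_\R w^{(m)}(\Phi(y))\,e^{xy-my^2/2}\dd y.
$$
The substitution $p=\Phi(y)$ gives $\omega_{m-1}=\varphi(0)\eta_m$, and integration by parts in $y$ gives $\omega_m=\eta_m'-\frac xm\eta_m$. Together with~\eqref{eq:ode}, this shows that
$$
(\eta_mu_m)'=\omega_mu_m-(1-t)\,\omega_{m-1}u_{m-1}.
$$
We integrate this over $(-\infty,0)$. There is no boundary term at $-\infty$, because $u_{m,j}\leq\varphi^{*m}$ and, for a standard normal variable $Z$,
$$
\eta_m(x)\varphi^{*m}(x)=\frac1{m!}\,\E\, w^{(m)}\Big(\Phi\Big(\frac xm+\frac Z{\sqrt m}\Big)\Big)\longrightarrow0\qquad(x\to-\infty).
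$$
The boundary term at $0$ is $\eta_m(0)u_m(0,t)=I_mR_m(t)$, by~\eqref{eq:I} and~\eqref{eq:R}. Thus $A_m=(1-t)A_{m-1}+I_mR_m$, and therefore
$$
A_N(t)=(1-t)^d+\sum_{m=2}^NI_m(1-t)^{N-m}R_m(t).
$$
Passing from $A_N(t)$ to $t^NA_N(1/t)$ multiplies the first term by $(-1)^dt$ and the $m$-th summand by $(-1)^{N-m}$. So $A_N(t)-t^NA_N(1/t)$ equals the right-hand side of~\eqref{eq:gAS}. Comparing coefficients proves the claim.
\end{proof}

\subsection{Total positivity of the kernel}
Put $q_{m,j}:=u_{m,j}/\varphi^{*m}$. If $Z_1,\ldots,Z_m$ are independent standard normal variables with arithmetic mean $\bar Z$, then for $m\geq2$ the number $q_{m,j}(x)$ is the probability that exactly $j$ of the variables $Z_i-\bar Z+x/m$ are positive. Hence
\begin{equation}\label{eq:limits}
q_{m,j}(-\infty)=\mathbf 1_{\{j=0\}},\qquad q_{m,j}(+\infty)=\mathbf 1_{\{j=m\}}.
\end{equation}
With the convention $q_{m-1,-1}=q_{m-1,m}=0$, identity~\eqref{eq:ode} reads
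\begin{equation}\label{eq:qode}
q_{m,j}'=\rho_m\cdot(q_{m-1,j-1}-q_{m-1,j}),\qquad \rho_m:=\varphi(0)\,\frac{\varphi^{*(m-1)}}{\varphi^{*m}}>0.
\end{equation}
This has the form of the differentiation rule for B-splines, and the next proof adapts the zero counting argument from spline theory; compare~\cite[Chapter~10]{Karlin}.

\begin{lemma}\label{lem:rolle}
Let $0\leq a\leq b\leq m$ and $V=\sum_{j=a}^bc_jq_{m,j}$ with $c_a\leq0$. Then there are no points $x_a<\ldots<x_b$ such that $(-1)^{j-a}V(x_j)>0$ for all $j$.
\end{lemma}

\begin{proof}
For $m=1$ the functions $q_{1,0}$ and $q_{1,1}$ are the indicators of $(-\infty,0)$ and $(0,\infty)$, and the claim is clear. Let $m\geq2$, assume the claim for $m-1$, and suppose that such points exist. By~\eqref{eq:qode}, $V'=\rho_mW$, where
$$
W=\sum_{j=a'}^{b'}(c_{j+1}-c_j)\,q_{m-1,j},\qquad a'=\max(a-1,0),\quad b'=\min(b,m-1),
$$
and $c_{a-1}=c_{b+1}=0$. By~\eqref{eq:limits} we have $V(-\infty)\leq0$, so $W$ is positive somewhere to the left of $x_a$. Each gap $(x_j,x_{j+1})$ contains a point at which $W$ has the sign of $V(x_{j+1})$. If $b\leq m-1$, then $V(+\infty)=0$, which gives a further point to the right of $x_b$ where the sign is reversed again. Altogether, $W$ alternates in sign at $b'-a+2$ points, starting with a positive value.

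If $a\geq1$, then $W$ has $b'-a+2$ terms and its first coefficient is $c_a\leq0$. This contradicts the induction hypothesis. If $a=0$, then $W$ has $b'+1$ terms and alternates at $b'+2$ points. One of $W$ and $-W$ has a nonpositive first coefficient. Discarding the last point in the first case, and the first point in the second, we again contradict the induction hypothesis.
\end{proof}

\begin{lemma}\label{lem:tp}
For $1\leq j\leq N-1$, the triple $(u_{N,j-1},u_{N,j},u_{N,j+1})$ is totally nonnegative on $\R$.
\end{lemma}

\begin{proof}
We may replace $u$ by $q$. Fix $x_1<x_2<x_3$ and consider the corresponding $3\times3$ matrix, whose entries are nonnegative. Suppose that a $2\times2$ submatrix $Q$ with adjacent columns has negative determinant. By Cramer's rule, the solution of $Qc=(1,-1)^\top$ has first entry $(Q_{22}+Q_{12})/\det Q\leq0$. This contradicts Lemma~\ref{lem:rolle}.

Thus $q_{N,j-1}/q_{N,j}$ is nonincreasing and $q_{N,j+1}/q_{N,j}$ is nondecreasing. It follows that the $2\times2$ minors formed from the outer columns are nonnegative too.

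Finally, suppose that the full matrix $Q$ has negative determinant. The first entry of the solution of $Qc=(1,-1,1)^\top$ is the sum of the three minors formed from the last two columns, divided by $\det Q$. It is nonpositive, contradicting Lemma~\ref{lem:rolle} once more.
\end{proof}

\subsection{Proofs of the main results}
We now compare $(\bar g_j)$ with geometric progressions and count sign changes, a standard device in the theory of total positivity.

\begin{proof}[Proof of Theorem~\ref{theo:g}]
We first check positivity. Clearly $\bar g_0=1$. Let $1\leq j\leq d/2$, so that $j<N-j$. By Lemma~\ref{lem:tp}, the ratio $u_{N,N-j}/u_{N,j}$ is a product of positive nondecreasing functions, and by~\eqref{eq:reflect} it equals $1$ at the origin. Hence the continuous odd function $u_{N,j}-u_{N,N-j}$ is nonnegative on $(-\infty,0)$. By~\eqref{eq:bernstein} it is not identically zero. Proposition~\ref{prop:g} gives $\bar g_j>0$.

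Now suppose that $\bar g_j^2<\bar g_{j-1}\bar g_{j+1}$ for some $j\geq1$ with $j+1\leq d/2$. Put $\theta=(\bar g_{j+1}/\bar g_{j-1})^{1/2}$, and choose $c>0$ such that $c\theta^j$ lies strictly between $\bar g_j$ and $(\bar g_{j-1}\bar g_{j+1})^{1/2}$. Then
\begin{equation}\label{eq:bad}
\bar g_{j-1}>c\theta^{j-1},\qquad \bar g_j<c\theta^j,\qquad \bar g_{j+1}>c\theta^{j+1}.
\end{equation}
Let $\ell(p)=1-p+p/\theta$, and let $\nu$ be the measure on $(0,1)$ with density $c(N+1)\theta^{-1}\ell(p)^{-N-2}$. By~\eqref{eq:bernstein} and the substitution $v=p/(\theta\ell(p))$,
\begin{equation}\label{eq:geom}
\int_\R\cL_N\nu(x)\,u_{N,i}(x)\dd x=c(N+1)\theta^i\binom Ni\int_0^1v^i(1-v)^{N-i}\dd v=c\theta^i.
\end{equation}

We claim that $\mu_N-\nu$ has type $(-,+,-)$. If $P_n$ is a crosspolytope and $n=N$, then $\mu_N$ is a point mass at $1/2$, and the claim is clear. Otherwise $\mu_N$ has a density proportional to $p^{n-N}$ on $(0,1)$, or to $(2p-1)^{n-N-1}$ on $(1/2,1)$. The product of this density with $\ell^{N+2}$ is a log-concave function, so its superlevel sets are intervals. This proves the claim.

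For $x_1<x_2<x_3$, the functions $p\mapsto e^{x_iy-Ny^2/2}$, $y=\Phi^{-1}(p)$, form a totally nonnegative triple. By Lemma~\ref{lem:vd}, the function $\omega_N-\cL_N\nu$ is therefore never negative between two points at which it is positive. In other words, it is the density of a measure of type $(-,+,-)$. Define
$$
F(x):=\begin{cases}\omega_N(x)-\cL_N\nu(x),&x<0,\\ -\omega_N(-x)-\cL_N\nu(x),&x\geq0.\end{cases}
$$
Since $F$ is negative on $[0,\infty)$, the measure $F(x)\dd x$ also has type $(-,+,-)$. By Proposition~\ref{prop:g}, \eqref{eq:reflect} and~\eqref{eq:geom},
$$
\int_\R F(x)\,u_{N,i}(x)\dd x=\bar g_i-c\theta^i,\qquad 0\leq i\leq N,
$$
and the integrals converge absolutely by~\eqref{eq:bernstein}. In view of Lemmas~\ref{lem:vd} and~\ref{lem:tp}, this contradicts~\eqref{eq:bad}. So the expected $g$-vector is log-concave. Lemma~\ref{lem:ghf} gives the statement on the $h$-vector.
\end{proof}

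\begin{proof}[Proof of Theorem~\ref{theo:f}]
If $d=n$, the face numbers are those of $P_n$. They are products of binomial coefficients and powers of $2$, and are log-concave. Let $d<n$. For simplices and crosspolytopes, apply Theorem~\ref{theo:g} and Lemma~\ref{lem:ghf}.

For the cube, all angles in~\eqref{eq:AS} are powers of $1/2$, and one obtains the classical formula
$$
\E f_k(\Pi_dP_n)=2\binom nk\sum_{i=0}^{d-k-1}\binom{n-k-1}i=2^{n-k}\binom nk\,\P[\tau\leq n-k-1].
$$
Here $\tau$ is the number of tosses of a fair coin needed to obtain $n-d$ heads. The probabilities $\P[\tau=r]=\binom{r-1}{n-d-1}2^{-r}$, $r\geq n-d$, are log-concave. So are their partial sums, by the computation in~\eqref{eq:partial}. The right-hand side is thus a product of log-concave sequences.
\end{proof}

\section{Consequences and other models}\label{sec:ext}

\subsection{Gaussian polytopes}
The row space of a standard Gaussian matrix is uniformly distributed. Hence the image of $P_n$ under such a matrix has the same distribution of combinatorial types as $\Pi_dP_n$; this is the observation of Baryshnikov and Vitale~\cite{BV94}. The images of the three regular polytopes are the Gaussian polytope, the symmetric Gaussian polytope $\cP_{n,d}^{\rm sym}:=\conv(\pm X_1,\ldots,\pm X_n)$, and the Gaussian zonotope $\mathcal Z_{n,d}:=[0,X_1]+\ldots+[0,X_n]$. Theorems~\ref{theo:f} and~\ref{theo:g} therefore give the following result, which contains~\eqref{eq:problem}.

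\begin{theorem}
Let $d\geq2$. The expected $f$-vectors of $\cP_{n+1,d}$, $\cP^{\rm sym}_{n,d}$ and $\mathcal Z_{n,d}$ are log-concave for all $n\geq d$. If $n>d$, then the expected $h$- and $g$-vectors of $\cP_{n+1,d}$ and $\cP^{\rm sym}_{n,d}$ are log-concave as well, the latter in the range $0\leq j\leq d/2$.
\end{theorem}

\subsection{Smooth convex bodies}
For the next two models, the relevant face numbers are known as oscillatory integrals. We show that they are values of convolutions, as in~\eqref{eq:R}, with the normal density replaced by another log-concave density. For $s\geq1$ put
$$
F_s(u):=\frac12+{\rm i}\,c_s\int_0^u(\cosh v)^{2s-1}\dd v,\qquad c_s^{-1}:=\int_{-1}^1(1-v^2)^{s-1}\dd v.
$$

\begin{lemma}\label{lem:osc}
Let $r,s\geq1$ and let $L$ be a positive integer. Then the sequence
$$
a_j:=\int_\R(\cosh u)^{1-2r-2sL}F_s(u)^j\dd u,\qquad 0\leq j\leq L,
$$
is positive and log-concave.
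\end{lemma}

\begin{proof}
Let $A$ and $B$ be independent gamma variables with shape $s$ and scale $1$. The density $\phi_s$ of $A-B$ is positive, even and log-concave, and its characteristic function is $(1+v^2)^{-s}$. The variable $(B-A)/(A+B)$ has density $c_s(1-v^2)^{s-1}$ on $(-1,1)$. Exponential tilting thus gives, for $-1<\lambda<1$,
\begin{align*}
\int_0^\infty e^{\lambda x}\phi_s(x)\dd x&=(1-\lambda^2)^{-s}\,\P\Big[\frac A{1-\lambda}>\frac B{1+\lambda}\Big]\\
&=(1-\lambda^2)^{-s}\Big(\frac12+c_s\int_0^\lambda(1-v^2)^{s-1}\dd v\Big).
\end{align*}
Both sides are analytic for $|\operatorname{Re}\lambda|<1$. At $\lambda={\rm i}\sinh u$ the right-hand side equals $(\cosh u)^{-2s}F_s(u)$. Substituting $v=\sinh u$ in $a_j$ and using Fourier inversion, we obtain
$$
a_j=2\pi\,\E\big[\phi_r(\xi_1+\ldots+\xi_L)\,\mathbf 1_{\{\xi_1,\ldots,\xi_j>0\}}\big]>0,
$$
where the $\xi_i$ are independent with density $\phi_s$.

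The rest is the usual negative dependence argument for log-concave variables; compare~\cite{JP83}. Fix $1\leq j\leq L-1$ and integrate out all variables except $\xi_j$ and $\xi_{j+1}$, keeping the restriction $\xi_1,\ldots,\xi_{j-1}>0$. What remains is $\phi_s(x)\phi_s(y)G(x+y)$, where $G$ is log-concave as a convolution of log-concave functions. Let $B_{++}$, $B_{+-}=B_{-+}$ and $B_{--}$ be its integrals over the four quadrants. For $x,y>0>x',y'$ we have $G(x+y)G(x'+y')\leq G(x+y')G(x'+y)$. Integration gives $B_{++}B_{--}\leq B_{+-}^2$. Up to the factor $2\pi$,
$$
a_{j+1}=B_{++},\qquad a_j=B_{++}+B_{+-},\qquad a_{j-1}=B_{++}+2B_{+-}+B_{--}.
$$
Hence $a_j^2\geq a_{j-1}a_{j+1}$.
\end{proof}

Let $K\subset\R^d$ be a convex body with $C^2$ boundary and positive Gaussian curvature. Let $K_n$ be the convex hull of $n$ independent uniform points in $K$. For this model the unimodality conjecture holds for most realizations.

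\begin{theorem}\label{theo:smooth}
Let $d\geq3$. The probability that the $f$-vector of $K_n$ is strictly log-concave tends to $1$ as $n\to\infty$. The expected $f$-vector of $K_n$ is strictly log-concave for all sufficiently large $n$.
\end{theorem}

\begin{proof}
Reitzner~\cite{Reitzner} proved that $n^{-(d-1)/(d+1)}\E f_k(K_n)\to C(K)c_{d,k}$, where $C(K)>0$ and $c_{d,k}$ does not depend on $K$. He also proved that the variance of $f_k(K_n)$ is $O(n^{(d-1)/(d+1)})$. Hence $n^{-(d-1)/(d+1)}f_k(K_n)$ converges to the same limit in probability.

By~\cite{KTZ20} and~\cite{K21a}, the constant $c_{d,k}$ is proportional to the expected sum of internal angles at the $k$-faces of a beta simplex with $d$ vertices and parameter $1/2$. Kabluchko's formula for these sums~\cite{K21b} gives
$$
c_{d,k}=C_d\binom d{k+1}\int_\R(\cosh u)^{-d^2-2}F_{(d+1)/2}(u)^{d-1-k}\dd u,\qquad 0\leq k\leq d-1,
$$
with $C_d>0$ independent of $k$. The integrals are log-concave in $k$ by Lemma~\ref{lem:osc} with $s=(d+1)/2$, $L=d-1$ and $r=2$. The binomial coefficients are strictly log-concave. So the limit vector is strictly log-concave, and this is an open condition.
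\end{proof}

\begin{remark}
Unlike the Gaussian results, Theorem~\ref{theo:smooth} is only asymptotic. We do not know whether the expected $f$-vector of $K_n$ is log-concave for every $n$.
\end{remark}

\subsection{The Poisson--Voronoi cell}
Let $\mathcal V_d$ be the typical cell of the Voronoi tessellation generated by a stationary Poisson point process in $\R^d$, $d\geq2$.

\begin{theorem}
The sequence $\E f_k(\mathcal V_d)/\binom dk$, $0\leq k\leq d-1$, is log-concave. In particular, the expected $f$-vector of $\mathcal V_d$ is log-concave.
\end{theorem}

\begin{proof}
It is shown in~\cite{K21b} that, for a constant $C_d'>0$ independent of $k$,
$$
\E f_k(\mathcal V_d)=C_d'\binom dk\int_\R(\cosh u)^{-d^2-1}F_{d/2}(u)^k\dd u,\qquad 0\leq k\leq d-1.
$$
Apply Lemma~\ref{lem:osc} with $s=d/2$, $L=d$ and $r=1$.
\end{proof}

\end{document}
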